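\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\Pic{\operatorname{Pic}}
\def\Cox{\operatorname{Cox}}
\def\Eff{\operatorname{Eff}}
\def\Gr{\operatorname{Gr}}
\def\Hom{\operatorname{Hom}}
\def\Sym{\operatorname{Sym}}

\title[Mori dream blow-ups along linear subspaces]{Mori dream blow-ups of projective spaces\\ along general linear subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two classification theorems for blow-ups along very general linear subspaces. The blow-up of $\P^3$ along $p$ points and $l$ lines is a Mori dream space if and only if $4p+5l\leq 31$. For $n\geq 4$, the blow-up of $\P^n$ along $s$ subspaces of codimension two is a Mori dream space if and only if $s\leq n+2$. All these Mori dream spaces are of Fano type. We also complete the classification for $\P^1\times\P^2$ and $\P^1\times \P^3$ blown up at points, and we give blow-ups of $(\P^1)^k$ along general linear subspaces which are Mori dream spaces but are not of Fano type.
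\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X$ with finitely generated Picard group is a \emph{Mori dream space} if its Cox ring
$$
\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D)
$$
is finitely generated (see \cite{HK}). It is \emph{of Fano type} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. The second property implies the first (\cite[Corollary 1.3.2]{BCHM}).

For the blow-up of $(\P^{c-1})^{a-1}$ at $b+c$ very general points, both properties are equivalent to $\frac1a+\frac1b+\frac1c>1$. This combines work of Mukai \cite{Mu}, Castravet--Tevelev \cite{CT}, Araujo--Massarenti \cite{AM} and Lesieutre--Park \cite{LP}. In the introduction of \cite{LP}, Lesieutre and Park ask for the corresponding classification when the centers are general linear subspaces. For points, the failure of finite generation comes from an infinite Weyl group generated by standard Cremona transformations. These do not take a general line to a line, so a different obstruction is needed.

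The first case of the problem is $\P^3$. Let $X_{p,l}$ be its blow-up along $p$ very general points and $l$ very general lines. It is known that $-K_{X_{p,l}}$ is nef and big for $l=0$, $p\leq 7$ (see \cite{BL}) and for $p=0$, $l\leq 6$ (\cite{DPU}), and the effective cones for $l=1$, $p\leq 6$ are computed in \cite{GPP}. Our first main result solves the problem for $\P^3$.

\begin{theorem}\label{P3}
The following are equivalent:\\
\indent$(1)$ $4p+5l\leq 31$.\\
\indent$(2)$ $-K_{X_{p,l}}$ is nef and big.\\
\indent$(3)$ $X_{p,l}$ is of Fano type.\\
\indent$(4)$ $X_{p,l}$ is a Mori dream space.\\
\indent$(5)$ The effective cone $\Eff(X_{p,l})$ is finitely generated.
\end{theorem}

For the proof, we specialize the points and lines to nodes and lines of a quartic surface, and we find a suitable elliptic pencil on its resolution. The specialization bounds the effective cone from above, Riemann--Roch bounds it from below, and the two bounds show that a linear image of the cone is not closed. The very general configuration need not lie on any quartic. Specializing onto an anticanonical divisor goes back to Nagata \cite{Na}, and constructing quartics from lattices is a standard device (cf.\ \cite{Mori}). Elliptic fibrations of positive Mordell--Weil rank are a known source of non-finite generation (see \cite{T}, \cite{AHL}, \cite{PS}). For other obstructions on blow-ups of $\P^3$ along curves, see \cite{DGZ}.

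Next we turn to arbitrary dimension. Let $Y_{n,s}$ be the blow-up of $\P^n$ along $s$ very general linear subspaces of codimension two. Thus $Y_{2,s}$ is a blow-up of the plane, which is a Mori dream space exactly for $s\leq 8$, and $Y_{3,s}=X_{0,s}$ is one exactly for $s\leq 6$. Our second main result covers all remaining dimensions.

\begin{theorem}\label{codim2}
For $n\geq 4$, the following are equivalent:\\
\indent$(1)$ $s\leq n+2$.\\
\indent$(2)$ $Y_{n,s}$ is of Fano type.\\
\indent$(3)$ $Y_{n,s}$ is a Mori dream space.
\end{theorem}

Here Gale duality (see \cite{DO} for the case of points) relates $Y_{n,n+2}$ to a Fano linear section of $\Gr(2,n+3)$. In the other direction, we construct a rational map $Y_{4,7}\dashrightarrow M_{0,5}$ whose very general fiber is, up to finitely many points, a very general blow-up of $\P^1\times\P^1$ at nine points.

Finally, we consider products. Grange, Postinghel and Prendergast-Smith proved that the blow-ups of $\P^1\times\P^2$ and $\P^1\times\P^3$ at up to six general points are of Fano type. The following answers \cite[Question 6.11]{GPP}, which lists the cases they left open.

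\begin{theorem}\label{mixed}
The blow-up of $\P^1\times\P^2$ or $\P^1\times\P^3$ at $s$ very general points is a Mori dream space if and only if $s\leq 6$.
\end{theorem}

In all the results above, the Mori dream spaces are of Fano type. This fails for the problem of Lesieutre and Park in general, already for eight lines in $(\P^1)^3$.

\begin{theorem}\label{example}
Let $k\geq 2$ and $4\leq s_1,\ldots,s_k\leq 7$. Let $X$ be obtained from $(\P^1)^{k+1}$ by blowing up, for each $1\le i\le k$, $s_i$ general subspaces of the form $\{x_0=\alpha,\ x_i=\beta\}$. Then $X$ is a Mori dream space, but $-K_X$ is not big. If $k\geq 3$, then $-K_X$ is not even pseudoeffective.
\end{theorem}

For subspaces of arbitrary dimensions in $\P^n$ with $n\geq 4$, we do not obtain a classification (see Remark \ref{inequality}).

\subsection*{Notations}
The ground field is $\C$, and $\P(V)$ is the space of lines in $V$. By $\Eff(X)$ we mean the convex cone spanned by effective divisors, without taking the closure. General linear subspaces meet transversally, so blowing them up one after another gives a smooth variety which does not depend on the order. In a list of multiplicities, an exponent indicates repetition.

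\subsection*{Organization}
Section \ref{obssec} contains the obstructions to finite generation. Theorems \ref{P3} and \ref{codim2} are proved in Sections \ref{P3sec} and \ref{codimsec}, and Theorems \ref{mixed} and \ref{example} in Section \ref{prodsec}.

\section{Obstructions to finite generation}\label{obssec}

In this section, we prove a criterion for threefolds and two lemmas on fibers of Mori dream spaces. A \emph{root} of a lattice is a vector of square $-2$. We use the following facts on K3 surfaces (see \cite[Corollary 2.9]{Mo}, \cite{SD}, and \cite[Chapters 2 and 8]{Hu}).

\smallskip
(K1) Every even lattice of signature $(1,r-1)$ with $r\leq 10$ is the Picard lattice of a projective K3 surface. The identification can be chosen so that a given real class of positive square, orthogonal to no root, is ample.

(K2) A class in the closure of the positive cone is nef if it is nonnegative on all $(-2)$-curves. A primitive nef class $F$ of square zero has $h^0(F)=2$, and $|F|$ is a base point free pencil of genus one curves.

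(K3) A nef class $H$ of positive square is base point free if no isotropic class has $H$-degree $1$. If moreover $H^2=4$ and no isotropic class has $H$-degree $2$, then $|H|$ is birational onto a normal quartic surface.

\smallskip
Consider a smooth projective family of threefolds over an irreducible variety, together with a lattice $\Lambda$ of line bundles on the total space which restricts isomorphically to the Picard group of every fiber. Let $\kappa\in\Lambda$ be the anticanonical class, and put
$$
(D,D'):=D.D'.\kappa .
$$
A \emph{K3 specialization} is a fiber $X_0$ with a smooth K3 surface $S\in|\kappa|$ such that $\Lambda\to\Pic(S)$ is an isomorphism. The above form is then the intersection form of $S$.

\begin{proposition}\label{criterion}
Let $X$ be a very general fiber and $(X_0,S)$ a K3 specialization. Let $F\in\Lambda$ be a primitive class which is nef on $S$ and satisfies $(F,F)=(F,\kappa)=0$. Let $W\subseteq F^\perp\subset\Lambda_\R$ be spanned by $F$, $\kappa$ and the roots orthogonal to $F$. Assume the following:\\
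\indent$(a)$ $W\neq F^{\perp}$.\\
\indent$(b)$ For $M=\kappa$ or for $M=F$, we have $h^0(X,M)\geq 2$ and
$$
h^0(X,M)\geq h^0(X_0,M-\kappa)+h^0(S,M).
$$
Then the image of $\Eff(X)$ in $\Lambda_\R/W$ is not closed. In particular, $\Eff(X)$ is not finitely generated.
\end{proposition}

\begin{proof}
We show that the image is the union of the origin and the open half-space $(\,\cdot\,,F)>0$. This suffices, since $\dim\Lambda_\R/W\geq 2$ by $(a)$.

Let $D$ be effective on $X$. By semicontinuity it is effective on $X_0$, say $D\sim aS+D'$ with $S\not\subset D'$. Then $(D,F)=D'|_S.F\geq 0$. If equality holds, then every component of $D'|_S$ is orthogonal to $F$. By the Hodge index theorem each one is a $(-2)$-curve or is proportional to $F$, so $D\in W$. This gives one inclusion.

Next we find an integral member of $|M|$ on $X$. By $(b)$, semicontinuity and the restriction sequence of $S$, we have $h^0(X_0,M)=h^0(X,M)$, and $H^0(X_0,M)\to H^0(S,M)$ is surjective. Members of $|M|$ on $X_0$ therefore deform with $X_0$, and it is enough to find an integral one there. If $M=\kappa$, take $S$. If $M=F$, take a member cutting $S$ in a smooth genus one curve. It is integral because every prime divisor on $X_0$ has nonzero restriction to $S$.

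Now let $D\in\Lambda$ satisfy $(D,F)>0$, and put $N:=\kappa+F-M$. Since $\kappa.F^2=\kappa^2.F=0$, Riemann--Roch on an integral member $T\in|M|$ gives
\begin{align*}
\chi(T,D+aN)&=\tfrac12(D+aN).(D+aN+\kappa-M).M+\chi(\mathcal O_T)\\
&=a(D,F)+\chi(T,D).
\end{align*}
For a relatively ample class $A$ we have $A.N.M=(A,F)>0$. Hence $h^2(T,D+aN)=h^0(T,K_T-D-aN)=0$ for large $a$. We can thus fix $a$ such that $D+aN$ has a nonzero section on every integral member of $|M|$.

Choose a pencil in $|M|$ containing an integral member, with total space $\widetilde X\subset X\times\P^1$. The direct image of $\mathcal O_{\widetilde X}(D+aN)$ on $\P^1$ has positive rank, so it has a nonzero section after twisting by some $\mathcal O(k)$. The integral variety $\widetilde X$ agrees with $X$ away from the base locus, which has codimension at least two. Therefore $D+aN+kM$ is effective on $X$. As $M,N\in W$, this gives the other inclusion.
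\end{proof}

In checking $(b)$, we will use that
\begin{equation}\label{rigid}
h^0(S,D)\leq 1\quad\text{if $(D,F)=0$ and $D-F$ is not effective on $S$.}
\end{equation}
Indeed, a member of $|D|$ through a general point would contain the curve of $|F|$ through that point.

The next two lemmas are standard in spirit, and we prove them in the form we need.

\begin{lemma}\label{closedfiber}
Let $X$ be a smooth Mori dream space and $T$ a very general fiber of a morphism $f\colon X\to\P^1$ with connected fibers. If $\Pic(X)\to\Pic(T)$ is a surjection of free abelian groups, then $T$ is a Mori dream space.
\end{lemma}

\begin{proof}
Each of the countably many sheaves $f_*\mathcal O_X(D)$ commutes with base change at the point $f(T)$. So every section of $D|_T$ lifts to a section of $D+kT$ for large $k$, and $\Cox(X)\to\Cox(T)$ is surjective.
\end{proof}

\begin{lemma}\label{genericfiber}
Let $X$ be a smooth Mori dream space, and let $\mathcal T\to B$ be a projective morphism whose generic fiber $T$ is smooth and connected. Suppose that an open subset of $X$ is isomorphic to an open subset $U\subset \mathcal T$, and that $T\setminus U$ has codimension at least two in $T$. Then every nef divisor on $T$ is semiample.
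\end{lemma}

\begin{proof}
Line bundles and sections on $X$ restrict to $T\cap U$, and then extend to $T$. Fix finitely many homogeneous generators of $\Cox(X)$ and a point $x\in T$. Let $C_x\subset\Pic(T)_\R$ be the rational polyhedral cone spanned by the classes of those generators which do not vanish at $x$.

Let $G$ be an effective divisor on $T$ avoiding $x$. The equation of the closure of $G\cap U$ in $X$ is a polynomial in the generators, and one of its monomials does not vanish at $x$. Hence $G\in C_x$. Thus $C_x$ contains all ample classes, and so all nef classes. In other words, $x$ is not in the stable base locus of any nef divisor.
\end{proof}

\section{Points and lines in $\P^3$}\label{P3sec}

In this section, we prove Theorem \ref{P3}. We apply Section \ref{obssec} to the family of blow-ups of $\P^3$ along $p$ points and $l$ lines which are pairwise disjoint. Let $H$ be the hyperplane class, and let $E_i$ and $L_j$ be the exceptional divisors over the points and the lines. We write
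$$
v=(d;m_1,\ldots,m_p;n_1,\ldots,n_l):=dH-\sum m_iE_i-\sum n_jL_j,
$$
so that $\kappa=(4;2^p;1^l)$. The nonzero products of basis vectors are $(H,H)=4$, $(H,L_j)=1$ and $(E_i,E_i)=(L_j,L_j)=-2$. Hence $\Lambda$ is even of signature $(1,p+l)$, and
\begin{equation}\label{form}
\begin{split}
\tfrac12(v,v)&=2d^2-\sum m_i^2-\sum n_j(n_j+d),\\
(v,\kappa)&=(16-l)d-4\sum m_i-6\sum n_j.
\end{split}
\end{equation}
In particular $(\kappa,\kappa)=2(32-4p-5l)$, and $v$ is a root if and only if
\begin{equation}\label{root}
\sum m_i^2+\sum n_j(n_j+d)=2d^2+1.
\end{equation}

\begin{lemma}\label{quartic}
If $p+l\leq 8$, then there is a K3 specialization $(X_0,S)$. Every $(-2)$-curve on $S$ other than the $E_i$ and $L_j$ has $d\geq 1$, $m_i\geq 0$ and $d+2n_j\geq 0$.
\end{lemma}

\begin{proof}
Put $h:=(v,H)=4d-\sum n_j$. Then
$$
\tfrac12(v,v)=d(h-2d)-\sum m_i^2-\sum n_j^2,
$$
and $d(h-2d)\leq 0$ for $h=0,1,2$. It follows that no isotropic class has $h=1$ or $2$, that the roots with $h=0$ are the $\pm E_i$, and that the roots with $h=1$ are the $L_j$.

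By (K1) there is a K3 surface $S$ with $\Pic(S)=\Lambda$ on which $H-\epsilon\sum E_i$ is ample for small $\epsilon>0$. Then $H$ is nef, and the curves of degree zero are disjoint $(-2)$-curves $E_1,\ldots,E_p$. By (K3), $|H|$ maps $S$ onto a quartic with $p$ nodes. The class $L_j$ is effective, and its component of degree one maps onto a line. This component is a $(-2)$-curve, so its class is some $L_k$. As $L_j-L_k$ is a combination of the $E_i$, it is zero. Thus the $L_j$ give disjoint lines on the quartic which avoid the nodes. Let $X_0$ be the blow-up of $\P^3$ along these nodes and lines. The strict transform of the quartic is $S$, and it has class $\kappa$.

Any other $(-2)$-curve $v$ has $(v,E_i)=2m_i\geq 0$ and $(v,L_j)=d+2n_j\geq 0$. So $0<h\leq (4+\frac l2)d$, and $d\geq 1$.
\end{proof}

There are eight minimal pairs $(p,l)$ with $4p+5l\geq 32$. For each of them, Table \ref{tab} gives a primitive class $F$, and \eqref{form} shows that $(F,F)=(F,\kappa)=0$. If $F$ has degree $e$ and multiplicities $x_1,\ldots,x_{p+l}$, we put
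$$
\mu(d):=\sum_k\Big\|\frac{dx_k}{e}\Big\|^2,
$$
where $\|\cdot\|$ is the distance to the nearest integer. Note that $\mu(e-d)=\mu(d)$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l|l|c|l}
$(p,l)$ & $F$ & $\mu(1),\ldots,\mu(\lfloor e/2\rfloor)$ & $M$ & $h^0(X_{p,l},M)\geq$\\ \hline
$(8,0)$ & $(2;1^8;\,)$ & $2$ & $F$ & $10-8=2$\\
$(7,1)$ & $(6;4,3^5,2;1)$ & $\frac32,\frac13,\frac32$ & $\kappa$ & $35-28-5=2$\\
$(6,2)$ & $(6;4^2,3^2,2^2;1^2)$ & $1,\frac23,1$ & $F$ & $84-67-14=3$\\
$(5,3)$ & $(2;1^5;1,0^2)$ & $\frac32$ & $F$ & $10-5-3=2$\\
$(3,4)$ & $(4;2^3;1^4)$ & $1,1$ & $F$ & $35-12-20=3$\\
$(2,5)$ & $(8;5^2;2^3,1^2)$ & $\frac12,1,\frac12,1$ & $\kappa$ & $35-8-25=2$\\
$(1,6)$ & $(5;2;2^2,1^3,0)$ & $\frac35,\frac35$ & $F$ & $56-4-50=2$\\
$(0,7)$ & $(4;\,;2,1^4,0^2)$ & $\frac12,1$ & $F$ & $35-33=2$
\end{tabular}
\medskip
\caption{The minimal pairs with $4p+5l\geq 32$.}\label{tab}
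\end{table}

\begin{lemma}\label{roots}
In each row of Table \ref{tab}, the class $F$ is nef on $S$, and $W\neq F^\perp$.
\end{lemma}

\begin{proof}
Let $v$ be a root with degree $d$ and multiplicities $y_1,\ldots,y_{p+l}$. Computing the square of $v-\frac deF$ in two ways gives
\begin{equation}\label{delta}
\mu(d)\leq\delta(v):=\sum_k\Big(y_k-\frac{dx_k}{e}\Big)^2=1+\frac de\,(v,F).
\end{equation}
The roots with $d=0$ are $\pm E_i$ and $\pm L_j$, and $F$ is positive on $E_i$ and $L_j$. Hence a root orthogonal to $F$ has $0<d\leq e/2$, after changing its sign and adding a multiple of $F$ if necessary.

Suppose that $d>e/2$ and $(v,F)<0$. Then $\delta(v)\leq 1-d/e<1/2$, and $d<e$ because $v\neq F$. By the table, this forces $(p,l)=(7,1)$, $d=4$ and $\delta(v)=\mu(4)$. So $v=(4;3,2^5,1;1)$, which is not a root.

By (K2) and Lemma \ref{quartic}, it remains to list the roots with $0<d\leq e/2$ and $\delta(v)\leq 1$, to see that all have $\delta(v)=1$, and to check that $\dim W<p+l$. Only degrees with $\mu(d)\leq 1$ occur. Since $\mu(d)>0$, each $y_k$ is obtained by rounding $dx_k/e$ up or down. Below, $*$ denotes an entry for which both roundings are allowed.

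Cases $(8,0)$ and $(5,3)$. There is no such root, so $\dim W\leq 2$.

Case $(7,1)$. Here $v=(2;*,1^5,*;*)$. The solutions of \eqref{root} are $(2;2,1^5,0;0)$ and $(2;1^6,0;1)$, and both have $\delta=1$. So $\dim W\leq 4$.

Case $(6,2)$. For $d=1$, the roots are $P=H-E_1-E_2-E_3$ and $P'=H-E_1-E_2-E_4$. For $d=2$, the nearest vector is $u=(2;1^6;0^2)$, which is not a root. Each change of rounding adds $1/3$ to $\delta$, so exactly one is made. The roots are $u-E_1$, $u-E_2$ and $Q_j=u-L_j$ for $j=1,2$. For $d=3$, we have $v=(3;2,2,*,*,1,1;*,*)$, and the roots are $P+Q_j$ and $P'+Q_j$. All of these have $\delta=1$. Since $\kappa=Q_1+Q_2$ and $F=\kappa+P+P'$, we get $\dim W\leq 6$.

Case $(3,4)$. Here $F=\kappa$, and $\delta\geq 1$ always. The roots are $(1;1^3;0^4)$ and the six vectors $(2;1^3;*,*,*,*)$ with two entries rounded up. These six form three pairs $\{v,F-v\}$. So $\dim W\leq 5$.

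Case $(2,5)$. For $d=1$, a root has the form $H-E_i-L_j$, and its product with $F$ is $2$ or $4$. For $d=2$, we have $v=(2;1,1;*,*,*,0,0)$, and \eqref{root} fails modulo $3$. For $d=3$, the bound $\delta\leq 1$ forces $m_1=m_2=2$, and \eqref{root} fails modulo $2$. For $d=4$, the roots are the six vectors $(4;*,*;1^3,*,*)$ with two entries rounded up. They have $\delta=1$ and form three pairs $\{v,F-v\}$. So $\dim W\leq 5$.

Case $(1,6)$. For $d=1$, a root has the form $H-E_1-L_j$. Its product with $F$ is zero for $j=1,2$ and positive otherwise. For $d=2$, the bound $\delta\leq 1$ forces $v=(2;1;1,1,*,*,*,0)$, and \eqref{root} fails modulo $3$. So $\dim W\leq 4$.

Case $(0,7)$. For $d=1$, \eqref{root} fails modulo $2$. For $d=2$, the roots are the six vectors $(2;\,;1,*,*,*,*,0,0)$ with two entries rounded up. They have $\delta=1$ and form three pairs $\{v,F-v\}$. So $\dim W\leq 5$.
\end{proof}

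\begin{proof}[Proof of Theorem \ref{P3}]
The implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)$ hold for any smooth projective variety.

$(1)\Rightarrow(2)$. Take $(X_0,S)$ from Lemma \ref{quartic}. We have $(\kappa,\kappa)\geq 2$ and $(\kappa,H)>0$. Suppose that a $(-2)$-curve $v$ has $(v,\kappa)<0$. It is not $E_i$ or $L_j$, so $d\geq 1$. The class $v-\frac d4\kappa$ lies in the negative definite span of the $E_i$ and $L_j$, which gives
$$
4d\,|(v,\kappa)|+d^2\leq 16.
$$
Thus $d\leq 2$. If $d=2$, then $(v,\kappa)$ is even by \eqref{form}, contradicting this inequality. If $d=1$, then all multiplicities are nonnegative, so $v$ is $H-E_i-E_j-E_k$ or $H-E_i-L_j$. In the first case $p\geq 3$, so $l\leq 3$ and $(v,\kappa)=4-l>0$. In the second case $(v,\kappa)=6-l\geq 0$.

Hence $\kappa$ is nef on $S$. Since $S\in|\kappa|$, it is nef and big on $X_0$. A multiple of $\kappa$ is then base point free with vanishing $H^1$, so it remains base point free on the general fiber. This gives $(2)$.

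$(5)\Rightarrow(1)$. Finite generation of the effective cone is preserved by blowing down, so it suffices to disprove $(5)$ for the pairs in Table \ref{tab}. By Proposition \ref{criterion} and Lemma \ref{roots}, only condition $(b)$ remains to be checked.

The last column of the table is a count of conditions on forms of degree $d$. A point of multiplicity $m$ imposes $\binom{m+2}{3}$ conditions, a line imposes $d+1$, and a double line imposes $3d+1$. In the row $(6,2)$, the two quadruple points impose only $39$ conditions on sextics. Indeed, if they are coordinate points, they exclude the monomials divisible by $z_0^3$ or by $z_1^3$.

If $M=\kappa$, then $(\kappa-F,H)<0$, so $h^0(S,\kappa)\leq 1$ by \eqref{rigid}, and $(b)$ holds. If $M=F$, we need $h^0(X_{p,l},F)\geq h^0(X_0,F-\kappa)+2$. For $(3,4)$, we have $F-\kappa=0$. For $(6,2)$, the class $F-2\kappa$ has negative degree, so $h^0(X_0,F-\kappa)\leq h^0(S,F-\kappa)\leq 1$ by \eqref{rigid}. In the other four cases $F-\kappa$ is not effective on $X_0$. It has negative degree for $(8,0)$ and $(5,3)$, it would be a plane containing two disjoint lines for $(1,6)$, and it has degree zero and a positive multiplicity for $(0,7)$.
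\end{proof}

\section{Subspaces of codimension two}\label{codimsec}

In this section, we prove Theorem \ref{codim2}. Write $\P^n=\P(V)$, and let $N_j\subset V^*$ be the two-dimensional space of equations of the $j$-th center. Then
$$
Y_{n,s}=\Big\{(x,y_1,\ldots,y_s)\in\P(V)\times\prod\P(N_j)\ \Big|\ y_j(x)=0\text{ for all }j\Big\}.
$$

\begin{lemma}\label{incidence}
Let $f_1,\ldots,f_k\colon\C^w\to\C^2$ be general linear maps, and put
$$
I:=\{(\ell,y_1,\ldots,y_k)\in\Gr(2,w)\times(\P^1)^k\mid f_j(\ell)\subseteq y_j\text{ for all }j\}.
$$
Then $I$ is empty or smooth of pure dimension $2(w-2)-k$, and $-K_I$ is the pull-back of $\mathcal O_{\Gr(2,w)}(w-k)$. The map $I\to\Gr(2,w)$ is generically finite on every component.
\end{lemma}

\begin{proof}
The scheme $I$ is the zero locus of a general section of the globally generated bundle $\bigoplus_j\ell^*\otimes(\C^2/y_j)$. Bertini's theorem and adjunction give the first two assertions. Fibers of positive dimension occur only where some $f_j(\ell)$ is zero. This locus is the product of $\P^1$ with the analogous variety for $\ker f_j$ and the other $k-1$ maps, so it is empty or has dimension $\dim I-2$.
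\end{proof}

Applied to the maps $V\to N_j^*$, the lemma shows the following. The variety of lines in $\P^n$, together with a hyperplane containing the line from each of $k$ given pencils $\P(N_j)$, is empty or has dimension
\begin{equation}\label{lines}
2(n-1)-k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{codim2}, $(1)\Rightarrow(2)$]
First let $s=n+2$. The kernel $R$ of $\bigoplus N_j\to V^*$ is a general subspace of dimension $n+3$, so the projections $R\to N_j$ are general. Let $I$ be the variety attached to them by Lemma \ref{incidence}. Every component of $I$ is a smooth $n$-fold with nef and big anticanonical divisor.

Both $Y_{n,s}$ and $I$ map to $\prod\P(N_j)$. The fiber of $Y_{n,s}$ consists of the common zeros of $y_1,\ldots,y_s$, and the fiber of $I$ consists of the two-dimensional spaces of linear relations among them. So both maps are isomorphisms over the locus where $y_1,\ldots,y_s$ have rank exactly $n$. At the remaining points of $Y_{n,s}$, all $y_j$ vanish on a line through $x$. By \eqref{lines}, these points form a set of dimension at most $n-3$. Hence there is a birational map $g\colon I'\dashrightarrow Y_{n,n+2}$ from a component of $I$ whose inverse contracts no divisor. Composing with a blow-down, we get such a map to $Y_{n,s}$ for every $s\leq n+2$.

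Choose $\Delta\sim_\Q-K_{I'}$ such that $(I',\Delta)$ is klt. Since $K_{I'}+\Delta\sim_\Q0$, the pair $(Y_{n,s},g_*\Delta)$ has the same discrepancies and is klt. Its boundary is big, say $g_*\Delta\sim_\Q A+G$ with $A$ ample and $G$ effective. For small $\epsilon>0$, the boundary $(1-\epsilon)g_*\Delta+\epsilon G$ shows that $Y_{n,s}$ is of Fano type.
\end{proof}

We now describe the surfaces that will occur as fibers on $Y_{4,7}$. Let $A'$, $A''$ and $B$ be two-dimensional vector spaces, and put $A:=A'\oplus A''$. To a linear map
$$
\Theta\colon\C^7\to A^*\otimes\Sym^2B=\Hom(A,\Sym^2B)
$$
we attach the scheme
$$
T_\Theta:=\{(k,t',t'')\in\P^6\times\P(A')\times\P(A'')\mid\Theta(k)t'=\Theta(k)t''=0\}.
$$
Let $h,a,b$ be the three hyperplane classes, and put $D:=2h-3a$. The pair $(T_\Theta,D)$ does not change under the action of $GL_7\times GL(\Sym^2B)$ on $\Theta$.

\begin{lemma}\label{surface}
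For very general $\Theta$, the scheme $T_\Theta$ is a smooth connected surface, $D$ is nef and not numerically trivial, and $h^0(T_\Theta,mD)\leq 1$ for all $m\geq 1$.
\end{lemma}

\begin{proof}
By semicontinuity and \cite[Proposition 1.4.14]{La}, it is enough to find one such $\Theta$. Let $Z\subset\P^1\times\P^1$ consist of nine very general points. They impose independent conditions on forms of bidegrees $(2,2)$, $(2,3)$, $(3,2)$ and $(3,3)$, leaving spaces of dimensions $0$, $3$, $3$ and $7$. The Beilinson spectral sequence on $\P^1\times\P^1$ therefore gives a resolution
$$
0\to\mathcal O(-1,0)^{3}\oplus\mathcal O(0,-1)^{3}\to\mathcal O^{7}\to\mathcal I_Z(3,3)\to0.
$$
Its matrix defines a map $\Theta$ for which $T_\Theta=\operatorname{Proj}\Sym\mathcal I_Z$ is the blow-up at $Z$. Moreover $h=3a+3b-\sum e_i$, where the $e_i$ are the exceptional curves.

The class $\sigma=a+4b-\sum e_i$ and the nine classes $b-e_i$ are disjoint $(-1)$-curves. Contracting them gives $\P^2$ with ten points, which are very general because the construction can be reversed. Now $D=-K_{T_\Theta}+\sigma$ is the pull-back of the anticanonical class under the contraction of $\sigma$. So it is the class of the smooth cubic through nine very general points, whose normal bundle has degree zero and is not torsion. The assertions follow.
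\end{proof}

For $u_j,v_j\in A^*$ and $z_j\in B$, where $1\le j\le 5$ and $\sum z_j^3=0$, define a map on $\C^7=\C^5\oplus B^*$ by
\begin{equation}\label{theta}
\Theta(\lambda,\xi):=\sum_{j=1}^5\big(\lambda_ju_j+\xi(z_j)v_j\big)\otimes z_j^2.
\end{equation}
Any five distinct points of $\P(B)$ have representatives with $\sum z_j^3=0$. The next lemma is the key point.

\begin{lemma}\label{dominant}
Up to the action of $GL_7\times GL(\Sym^2B)$, a general $\Theta$ has the form \eqref{theta} with general $u_j,v_j$ and general points $[z_j]$.
\end{lemma}

\begin{proof}
We have to show that the images of these maps, moved by $GL(\Sym^2B)$, are dense in $\Gr(7,A^*\otimes\Sym^2B)$. A general $\P^6$ in $\P^{11}$ meets the Segre variety $\P^3\times\P^2$ in points which span it. So it is spanned by seven general decomposable tensors. Since five general points of $\P^2$ lie on a smooth conic, we may assume that five of these tensors are $u_j\otimes z_j^2$, with $u_j$ and $[z_j]$ general. Put
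$$
Q:=(A^*\otimes\Sym^2B)/\langle u_1\otimes z_1^2,\ldots,u_5\otimes z_5^2\rangle.
$$
It remains to show that $\Theta(0,B^*)$ gives a general two-dimensional subspace of $Q$ as the $v_j$ vary. We use the exact sequence
$$
0\to\Sym^3B\to B\otimes\Sym^2B\xrightarrow{\ \omega\ }B\to0,\qquad \omega(w\otimes z^2)=(w\wedge z)z,
$$
where $\wedge^2B$ is identified with $\C$. The map $\Theta(0,\cdot)$ is the tensor $\Phi=\sum v_j\otimes z_j^3$, which is an arbitrary element of $A^*\otimes\Sym^3B$. Thus it suffices to show that
$$
GL(B)\times(A^*\otimes\Sym^3B)\to B\otimes Q,\qquad(\gamma,\Phi)\mapsto(\gamma\otimes1_Q)\Phi
$$
has surjective differential at some point $(1,\Phi)$. The cokernel of the derivative in the second variable is identified by $\omega$ with
$$
(A^*\otimes B)/\langle u_1\otimes z_1,\ldots,u_5\otimes z_5\rangle.
$$
Choose $\Phi$ to be an isomorphism $A\simeq\Sym^3B$. The derivative in a direction $\theta\in\mathfrak{sl}(B)$ is then represented by the element $z^3\mapsto(\theta z\wedge z)z$ of $\Hom(A,B)$, which is nonzero for $\theta\neq0$. We obtain a three-dimensional subspace of the eight-dimensional space $A^*\otimes B$, and it depends only on $\Phi$. Five general decomposable tensors $u_j\otimes z_j$ span a complement to it. Hence the differential is surjective.
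\end{proof}

\begin{proof}[Proof of Theorem \ref{codim2}, $(2)\Rightarrow(3)\Rightarrow(1)$]
The first implication is \cite[Corollary 1.3.2]{BCHM}. For the second, it suffices to show that $Y_{n,n+3}$ is not a Mori dream space, since the property is preserved by blowing down. A very general fiber of $Y_{n,s}\to\P(N_s)$ is a very general $Y_{n-1,s-1}$. By Lemma \ref{closedfiber}, we are reduced to $Y:=Y_{4,7}$.

Write $V=\C e\oplus A'\oplus A''$ so that $N_6=A'^*$ and $N_7=A''^*$. Let $c$ be the coordinate along $e$. For $j\leq5$ we have $N_j=\langle u_j,c+v_j\rangle$ with very general $u_j,v_j\in A^*$. A pair $(y_6,y_7)$ corresponds to a pair $(t',t'')\in\P(A')\times\P(A'')$, and it cuts out the subspace $\Pi=\langle e,t',t''\rangle$.

At a point of $Y$, the forms $y_1|_\Pi,\ldots,y_5|_\Pi$ lie in the two-dimensional space $(\Pi/x)^*$. Let $U\subset Y$ be the open set where they are pairwise independent. They define a morphism $\pi\colon U\to M_{0,5}$.

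Represent $z\in M_{0,5}$ by $z_1,\ldots,z_5\in B$. Let $T_z$ parametrize the pairs $(t',t'')$ together with a nonzero tuple $(y_j)\in\bigoplus_{j\leq5}N_j$, taken up to a common scalar, for which there is a linear map
$$
\psi\colon B\to\Pi^*\quad\text{with}\quad\psi(z_j)=y_j|_\Pi\ \text{ for }1\leq j\leq5.
$$
The $T_z$ form a projective family $\mathcal T\to M_{0,5}$. The open subset where $\psi$ is injective is isomorphic to $U$, the point $x$ being the common zero of $\psi(B)$.

We claim that $T_z=T_\Theta$ with $\Theta$ as in \eqref{theta}. Scale the $z_j$ so that $\sum z_j^3=0$. Then the sequence
$$
0\to B^*\to\C^5\to\Sym^2B\to0,\qquad\xi\mapsto(\xi(z_j))_j,\quad(\alpha_j)_j\mapsto\sum\alpha_jz_j^2
$$
is exact. The map $\psi$ exists if and only if the three vectors $(y_j(e))_j$, $(y_j(t'))_j$ and $(y_j(t''))_j$ come from $B^*$. The first condition says that $y_j=\lambda_ju_j+\xi(z_j)(c+v_j)$ for some $(\lambda,\xi)$. The other two then say that $\Theta(\lambda,\xi)$ kills $t'$ and $t''$. This proves the claim.

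Next we show that $T_z\setminus U$ is finite. If $\psi=0$, then $\xi=0$ and $\lambda_ju_j(t')=\lambda_ju_j(t'')=0$ for all $j$. As the $u_j$ are general, exactly one $\lambda_j$ is nonzero, and we get five points. If $\psi$ has rank one, its image cuts out a line $\ell\subset\P(\Pi)$ on which $y_1,\ldots,y_7$ all vanish. By \eqref{lines} with $k=7$, we have $y_i=0$ for some $i\leq5$. Then $z_i$ spans $\ker\psi$, and $y_j|_\Pi\neq0$ for the other four indices $j\le 5$. By \eqref{lines} with $k=6$, there are finitely many possibilities for $\ell$ and the six hyperplanes. Each of them determines $\psi$ up to a scalar, and hence determines the point of $T_z$.

By Lemma \ref{dominant}, the conclusions of Lemma \ref{surface} hold for $T_z$ when $z$ is very general. So they hold for the generic fiber of $\mathcal T\to M_{0,5}$, on which $D$ is therefore nef but not semiample. By Lemma \ref{genericfiber}, $Y$ is not a Mori dream space.
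\end{proof}

\begin{remark}\label{inequality}
For subspaces of dimensions $r_1,\ldots,r_s\leq n-2$ in $\P^n$, consider the inequality
$$
\sum_{j=1}^s(n-1-r_j)(nr_j+n-1)<(n-1)(n+1)^2.
$$
For points it is the condition of Mukai and Castravet--Tevelev. For $n=3$ it is condition $(1)$ of Theorem \ref{P3}, and in codimension two it is condition $(1)$ of Theorem \ref{codim2}. We do not know whether it characterizes either Mori dream spaces or varieties of Fano type in general.
\end{remark}

\section{Products of projective spaces}\label{prodsec}

In this section, we prove Theorems \ref{mixed} and \ref{example}. For Theorem \ref{mixed}, the case $s\leq6$ is in \cite{GPP}, so it is enough to show that finite generation fails for $s=7$. We write $H_1$ and $H_2$ for the hyperplane classes of the two factors.

\begin{proof}[Proof of Theorem \ref{mixed} for $\P^1\times\P^2$]
Write $v=(a,b;m_1,\ldots,m_7):=aH_1+bH_2-\sum m_iE_i$. Then $\kappa=(2,3;2^7)$, and
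$$
\tfrac12(v,v)=b(3a+b)-\sum m_i^2,\qquad (v,\kappa)=9a+12b-4\sum m_i.
$$
Also $(v,H_1)=3b$ and $(v,H_2)=3a+2b$.

We first construct a K3 specialization. The roots with $b=0$ are $aH_1\pm E_i$. A root with $b\neq0$ has $b(3a+2b)\geq b^2-1$, and hence $b(3a+2b)>0$, since $3a\neq\pm2$. So only the roots $\pm E_i$ are orthogonal to $H_2$, and no root separates $H_1$ from $H_2$. By (K1) there is a K3 surface $S$ with $\Pic(S)=\Lambda$ on which $H_2-\epsilon\sum E_i$ is ample, and then $H_1$ and $H_2$ are nef. An isotropic class with $3a+2b=1$ would have $b(1-b)\geq0$ and so $3a=\pm1$. Thus $H_1$ and $H_2$ are base point free by (K2) and (K3).

They define a morphism $S\to\P^1\times\P^2$ which contracts exactly the curves $E_i$. It is birational onto its image because $(H_2,H_2)=2$ and $(H_1,H_2)=3$ are coprime. So the image has bidegree $(2,3)$. Both the image and its normalization have trivial dualizing sheaf, so the conductor vanishes, and the image is normal with seven nodes. Blowing them up gives the K3 specialization $(X_0,S)$.

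Now put
$$
F:=(8,8;7,7,6,6,6,5,5).
$$
Then $(F,F)=(F,\kappa)=0$. We argue as in Lemma \ref{roots}, noting that \eqref{delta} holds with $d=b$ and $e=8$. Here $\mu(b)=1/2$ for odd $b$, and $\mu(b)=1$ for $b=2,4,6$. Since $(F,H_1)=24$ and $10\leq(F,E_i)\leq14$, the class $F$ is nonzero on all roots with $b=0$ and positive on the effective ones. A root with $b>4$ and $(v,F)<0$ would have $b=8$ and $\delta=0$. It would be of the form $F+kH_1$, whose square is $48k\neq -2$. It remains to solve $\sum m_i^2=3ab+b^2+1$ for $1\leq b\leq4$ and $\delta\leq1$.

For $b=1$, the bound $\delta\leq 1$ gives $\sum m_i^2\in\{5,6,7\}$, and the only root is $(1,1;1^5,0,0)$. For $b=2$, the multiplicities are $(2,2,*,*,*,1,1)$, and the equation fails modulo $3$. For $b=3$, the bound gives $\sum m_i^2\in\{28,33,38,43\}$, and the only root is $\kappa$. For $b=4$, the multiplicities are $(*,*,3,3,3,*,*)$. The equation holds exactly when as many of the first two entries as of the last two are rounded up, and this gives three pairs $\{v,F-v\}$. All these roots have $\delta=1$. Hence $F$ is nef, and $\dim W\leq6<8=\dim F^\perp$.

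Finally $h^0(X,\kappa)\geq30-28=2$ on the very general blow-up $X$. We have $h^0(S,\kappa)\leq1$ by \eqref{rigid}, as $(\kappa-F,H_1)<0$. So Proposition \ref{criterion} applies with $M=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed} for $\P^1\times\P^3$]
Let $X$ be the blow-up at $p_1,\ldots,p_7$, and let $X'$ be the blow-up at $p_1,\ldots,p_6$. The class $A:=H_1+H_2-E_1-\cdots-E_6$ defines a pencil on $X'$ without fixed components. Let $T\subset X$ be the strict transform of its member through $p_7$. A smooth divisor of bidegree $(1,1)$ is the blow-up of $\P^3$ along a line, so $T$ is a very general $X_{7,1}$. Restriction identifies $\Pic(X)$ with $\Pic(T)$, and $A|_T=(2;1^6,0;1)$. This class lies in $W$ by Case $(7,1)$ of Lemma \ref{roots}.

We claim that if $D|_T$ is effective, then $D+kA$ has a section not vanishing identically on $T$ for some $k$. We may assume that $D=D'-mE_7$ with $D'\in\Pic(X')$ and $m\geq0$. Let $\widetilde X\to\P^1$ be the total space of the pencil. The fiber $\Gamma$ of $\P^1\times\P^3\to\P^3$ through $p_7$ avoids the base locus and is a section of $\widetilde X\to\P^1$. Consider the sheaf $\mathcal O_{\widetilde X}(D')\otimes\mathcal I_\Gamma^m$, which is flat over $\P^1$. Near the fiber through $p_7$, its sections on the fibers are sections of $D|_T$ on blow-ups of $\P^3$ along seven points and a line. Since $T$ is very general, their dimension is constant near that fiber. A nonzero section on $T$ therefore extends to $\widetilde X$ after twisting by some $\mathcal O_{\P^1}(k)$. This gives a section of $D'+kA$ on $X'$ vanishing to order $m$ along $\Gamma$, and in particular at $p_7$. The claim follows.

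Suppose that $\Cox(X)$ has finitely many homogeneous generators. By the claim, the classes of those which do not vanish identically on $T$ span the image of $\Eff(T)$ modulo $W$. This contradicts Proposition \ref{criterion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $S_i$ be the blow-up of $\P^1\times\P^1$ at the $s_i$ points $(\alpha,\beta)$, and let $\pi_i\colon S_i\to\P^1$ be the first projection, with fiber class $F$. Then $S_i$ is a del Pezzo surface, so its Cox ring is finitely generated. All the values $\alpha$ are distinct, so
$$
X=S_1\times_{\P^1}\cdots\times_{\P^1}S_k.
$$
Every class on $X$ is a sum of pull-backs of classes $D_i\in\Pic(S_i)$. By flat base change and the projection formula,
$$
H^0\Big(X,\sum D_i\Big)=H^0\Big(\P^1,\bigotimes\pi_{i*}\mathcal O_{S_i}(D_i)\Big).
$$
Each $\pi_{i*}\mathcal O_{S_i}(D_i)$ is a direct sum of line bundles. So this space is spanned by products of sections of $D_i+t_iF$ with $\sum t_i=0$. Hence $\Cox(X)$ is generated by the rings $\Cox(S_i)$, and $X$ is a Mori dream space.

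On $S_i$, the curves of bidegree $(1,2)$ through four of the points form a base point free pencil $|C_i|$ with $C_i.F=2$ and $K_{S_i/\P^1}.C_i=2$. The curves $\Gamma=C_1\times_{\P^1}\cdots\times_{\P^1}C_k$ are the general fibers of the resulting morphism $X\to(\P^1)^k$. Since $K_X=\sum K_{S_i/\P^1}-2F$, we get
$$
K_X.\Gamma=2^k(k-2).
$$
A big divisor is positive on $\Gamma$ and a pseudoeffective divisor is nonnegative on $\Gamma$, so the theorem follows.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AM]{AM} C. Araujo and A. Massarenti, \emph{Explicit log Fano structures on blow-ups of projective spaces}, Proc. Lond. Math. Soc. \textbf{113} (2016), 445--473.

\bibitem[AHL]{AHL} M. Artebani, J. Hausen and A. Laface, \emph{On Cox rings of K3 surfaces}, Compos. Math. \textbf{146} (2010), 964--998.

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

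\bibitem[BL]{BL} J. Blanc and S. Lamy, \emph{Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links}, Proc. Lond. Math. Soc. \textbf{105} (2012), 1047--1075.

\bibitem[CT]{CT} A.-M. Castravet and J. Tevelev, \emph{Hilbert's 14th problem and Cox rings}, Compos. Math. \textbf{142} (2006), 1479--1498.

\bibitem[DO]{DO} I. Dolgachev and D. Ortland, \emph{Point sets in projective spaces and theta functions}, Ast\'erisque \textbf{165} (1988).

\bibitem[DGZ]{DGZ} T. Duarte Guerreiro and S. Zikas, \emph{On Mori dreamness of blowups along space curves}, arXiv:2509.10148.

\bibitem[DPU]{DPU} O. Dumitrescu, E. Postinghel and S. Urbinati, \emph{Cones of effective divisors on the blown-up $\P^3$ in general lines}, arXiv:1512.09005.

\bibitem[GPP]{GPP} T. Grange, E. Postinghel and A. Prendergast-Smith, \emph{Log Fano blowups of mixed products of projective spaces and their effective cones}, arXiv:2109.03736.

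\bibitem[HK]{HK} Y. Hu and S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LP]{LP} J. Lesieutre and J. Park, \emph{Log Fano structures and Cox rings of blow-ups of products of projective spaces}, Proc. Amer. Math. Soc. \textbf{145} (2017), arXiv:1604.07140.

\bibitem[Mori]{Mori} S. Mori, \emph{On degrees and genera of curves on smooth quartic surfaces in $\P^3$}, Nagoya Math. J. \textbf{96} (1984), 127--132.

\bibitem[Mo]{Mo} D. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem[Mu]{Mu} S. Mukai, \emph{Geometric realization of T-shaped root systems and counterexamples to Hilbert's fourteenth problem}, in: Algebraic transformation groups and algebraic varieties, Springer, 2004, 123--129.

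\bibitem[Na]{Na} M. Nagata, \emph{On rational surfaces II}, Mem. Coll. Sci. Univ. Kyoto Ser. A Math. \textbf{33} (1960), 271--293.

\bibitem[PS]{PS} A. Prendergast-Smith, \emph{The cone conjecture for some rational elliptic threefolds}, arXiv:0910.5888.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[T]{T} B. Totaro, \emph{Hilbert's 14th problem over finite fields and a conjecture on the cone of curves}, Compos. Math. \textbf{144} (2008), 1176--1198.

\end{thebibliography}

\end{document}
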